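# A short proof of the Lindgren–Lindqvist comparison theorem for Trudinger's equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an elementary proof of the $L^1$ comparison theorem of Lindgren and Lindqvist for non-negative weak sub- and supersolutions of $\partial_t(u^{p-1})=\Delta_p u$. The two weak inequalities are tested with two different functions of the truncated quotient $u/v$. One argument covers all $1<p<\infty$. It uses no doubling of variables and no regularity theory, and it produces no error term. It also removes the continuity assumption made in the original theorem for $p<2$.

## 1. The theorem

Let $1<p<\infty$, let $\Omega\subset\mathbb R^n$ be bounded and open, and put $\Omega_T=\Omega\times(0,T)$. Write $A(\xi)=|\xi|^{p-2}\xi$, with $A(0)=0$. We use only the following properties of $A$:

$$
|A(\xi)|\le C|\xi|^{p-1},\qquad A(\lambda\xi)=\lambda^{p-1}A(\xi)\quad(\lambda>0),\qquad (A(\xi)-A(\eta))\cdot(\xi-\eta)\ge0. \tag{1}
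$$

A non-negative function $u\in L^p_{\rm loc}(0,T;W^{1,p}_{\rm loc}(\Omega))$ is a *weak subsolution* of Trudinger's equation if

$$
\iint_{\Omega_T}\bigl(-u^{p-1}\,\partial_t\varphi+A(\nabla u)\cdot\nabla\varphi\bigr)\,dx\,dt\le0
\qquad\text{for all }0\le\varphi\in C_0^\infty(\Omega_T). \tag{2}
$$

It is a *weak supersolution* if the reverse inequality holds. Both $u^{p-1}$ and $A(\nabla u)$ belong to $L^{p/(p-1)}_{\rm loc}(\Omega_T)$. By mollification, every non-negative $\varphi\in W^{1,p}(\Omega_T)$ with compact support is therefore an admissible test function.

**Theorem.** *Let $u\ge0$ be a weak subsolution and $v\ge0$ a weak supersolution in $\Omega_T$. Assume that*

$$
u+v\ge c\quad\text{a.e. in }\Omega_T,\ \text{ for some constant }c>0, \tag{P}
$$

$$
\operatorname*{ess\,lim\,sup}_{(y,s)\to(x,t)}\,(u-v)(y,s)\le0\quad\text{for every }(x,t)\in\partial\Omega\times(0,T). \tag{B}
$$

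*Then, for every $\beta>1$, the function*

$$
E_\beta(t)=\int_\Omega\bigl(u^{p-1}-(\beta v)^{p-1}\bigr)^+(x,t)\,dx
$$

*is locally integrable in $(0,T)$, and $E_\beta(t_2)\le E_\beta(t_1)$ for all $t_1<t_2$ outside a null set of times.*

This contains the main theorem of Lindgren and Lindqvist [LL, Theorem 1]. They assume that $\operatorname{ess\,inf}u>0$ or $\operatorname{ess\,inf}v>0$, and either condition implies (P). If $p<2$ and only $v$ is bounded away from zero, they also assume that $u$ is continuous.

Their lateral boundary condition is $\limsup u\le\liminf v$. It implies (B) under the usual convention that the two sides are not both $+\infty$. Their proof begins by drawing exactly this consequence. The convention is necessary, as an example in Section 4 shows.

## 2. Earlier proofs, and what is new

Let $H_\delta$ be a Lipschitz approximation of the Heaviside function. If $\partial_t(u^{p-1}-v^{p-1})$ is integrable, comparison follows by testing with $H_\delta(u-v)$; see Alt and Luckhaus [AL]. Without this time derivative, there are two established methods.

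**Testing with the difference of the powers.** Following ideas of Ivanov, Mkrtychyan and Jäger [IMJ], the proof in [LL] tests with $H_\delta$ of a Steklov average of $u^{p-1}-(\beta v)^{p-1}$. The gradient of this test function has to be estimated separately for $p>2$ and $p<2$. These estimates use a truncation theorem for subsolutions and their local boundedness. The diffusion term then leaves an error term without a sign, which must also be estimated. When only $u$ is bounded away from zero, the weak Harnack inequality of [KK] is used as well.

**Doubling the time variable.** Otto [O], adapting Kružkov's method, compares $u(x,t)$ with $v(x,s)$. Anttila, Lindqvist and Parviainen [ALP, Section 3] give a concise version for time-dependent boundary values separated by a gap; see also [LPS]. Adapted to the pair $u,\beta v$, this is the simplest earlier route to [LL, Theorem 1] that I know. One introduces two families of nonlinear primitives and proves a chain-rule inequality for each function with the other frozen. The two inequalities are integrated against a kernel in $(t,s)$. One then removes the Heaviside approximation and passes to the diagonal $s=t$.

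There are also results under other boundary hypotheses. Bögelein and Strunk [BS] treat more general doubly nonlinear equations and need strict positivity only on the lateral boundary. Anttila and Parviainen [AP] refine the doubling method to treat sign-changing functions whose boundary data are suitably Hölder continuous in time. I do not reprove those results.

**What is new.** The main contribution is the proof in Section 3. Its idea is to average the desired inequality over $\beta$. The diffusion term calls for test functions whose level sets are straight lines in the variables $(u,v)$. The time derivative calls for straight lines in the variables $(u^{p-1},v^{p-1})$. The rays $u=\beta v$ are straight in both.

As a result, each of the two terms is handled by one pointwise inequality, (4) and (5) below. The proof needs none of the estimates, case distinctions or auxiliary theorems of the first method. It also dispenses with the two-time kernel, the frozen-variable lemmas and the diagonal limit of the second. Beyond [LL, Theorem 1], it removes the continuity assumption, weakens positivity to (P), and applies to vector fields that are merely measurable in $(x,t)$.

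The ingredients have classical antecedents. Combining convexity with a one-sided time difference goes back to [AL] and is used in [O, ALP]. Test functions built from the quotient of two solutions are familiar from elliptic uniqueness proofs [DS, L]. The function $F$ below is a relative entropy density of the kind used for linear equations in [MMP]. I have not found this combination applied to the comparison theorem.

## 3. Proof of the theorem

Write $U=u^{p-1}$ and $V=v^{p-1}$. Fix $a>1$, an open interval $I\Subset(0,T)$, and $0\le\zeta\in C_0^\infty(I)$. It suffices to show that $E_a\in L^1(I)$ and

$$
\int_I\zeta'E_a\,dt\ge0. \tag{3}
$$

Indeed, a locally integrable function with non-positive distributional derivative agrees a.e. with a non-increasing function.

By (B), (P) and the compactness of $\partial\Omega\times\overline I$, there is a compact set $K\subset\Omega$ such that

$$
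u-v\le\tfrac{a-1}{a+1}\,c\le\tfrac{a-1}{a+1}\,(u+v),\quad\text{and hence}\quad u\le av,\qquad\text{a.e. in }(\Omega\setminus K)\times I.
$$

In particular, $E_\beta\le\int_KU\,dx\in L^1(I)$ for all $\beta\ge a$.

**Step 1: the diffusion term.** Fix $b>a$ and truncate the quotient $u/v$ to the interval $[a,b]$:

$$
r=\max\{a,\min\{u/v,\,b\}\},\qquad\text{where } u/0=+\infty .
$$

Equivalently, $r=\max\{a,u/w\}$ with $w=\max\{v,u/b\}$. Here $u/w\le b$, and $w\ge c/(1+b)$ by (P). The quotient and truncation rules for Sobolev functions therefore give

$$
\nabla r=\mathbf 1_{\{av<u<bv\}}\,\frac{\nabla u-r\nabla v}{v}\ \in L^p_{\rm loc}(\Omega_T).
$$

Define

$$
\phi=\int_a^r d\beta=r-a,\qquad \psi=\int_a^r\beta^{p-1}\,d\beta=\frac{r^p-a^p}{p}.
$$

These functions are bounded and non-negative, and they vanish a.e. in $(\Omega\setminus K)\times I$. Since $\nabla\phi=\nabla r$ and $\nabla\psi=r^{p-1}\nabla r$, the homogeneity and monotonicity in (1) yield

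$$
A(\nabla u)\cdot\nabla\phi-A(\nabla v)\cdot\nabla\psi=\bigl(A(\nabla u)-A(r\nabla v)\bigr)\cdot\nabla r\ \ge\ 0. \tag{4}
$$

**Step 2: the time term.** Put

$$
F=\int_a^b\bigl(U-\beta^{p-1}V\bigr)^+\,d\beta\ \in L^1(\Omega\times I).
$$

Suppressing the variable $x$, we have for $s,t\in I$

$$
\phi(t)U(s)-\psi(t)V(s)=\int_a^{r(t)}\bigl(U(s)-\beta^{p-1}V(s)\bigr)\,d\beta\ \le\ F(s).
$$

Equality holds for $s=t$, because $U-\beta^{p-1}V>0$ exactly when $\beta<u/v$. Subtract the case $s=t-h$ from the case $s=t$. With the notation $D_hf(t)=(f(t)-f(t-h))/h$ for $h>0$, we obtain

$$
D_hF\ \le\ \phi\,D_hU-\psi\,D_hV. \tag{5}
$$

**Step 3: testing.** Let $0<h<\operatorname{dist}(\operatorname{supp}\zeta,\partial I)$ and write $[f]_h(t)=\frac1h\int_t^{t+h}f(\tau)\,d\tau$. Extend $\zeta\phi$ and $\zeta\psi$ by zero for $t\notin I$. The averages $[\zeta\phi]_h$ and $[\zeta\psi]_h$ are non-negative, compactly supported elements of $W^{1,p}(\Omega_T)$, so they are admissible test functions. Since $\partial_t[f]_h(t)=(f(t+h)-f(t))/h$, a shift in $t$ gives

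$$
-\iint U\,\partial_t[\zeta\phi]_h=\iint\zeta\phi\,D_hU,\qquad
-\iint V\,\partial_t[\zeta\psi]_h=\iint\zeta\psi\,D_hV.
$$

Test the subsolution $u$ with $[\zeta\phi]_h$ and the supersolution $v$ with $[\zeta\psi]_h$, and subtract. Together with (5), this gives

$$
\iint\zeta\,D_hF\ \le\ \iint\zeta\,(\phi\,D_hU-\psi\,D_hV)\ \le\ -\iint\Bigl(A(\nabla u)\cdot[\zeta\nabla\phi]_h-A(\nabla v)\cdot[\zeta\nabla\psi]_h\Bigr).
$$

Let $h\downarrow0$. The left-hand side equals $-\iint F\,\frac{\zeta(t+h)-\zeta(t)}h$ and tends to $-\iint\zeta'F$. On the right, the averages are supported in $K\times I$ and converge in $L^p$ to $\zeta\nabla\phi$ and $\zeta\nabla\psi$. The fixed factors $A(\nabla u)$ and $A(\nabla v)$ belong to $L^{p/(p-1)}(K\times I)$. By (4), the limit of the right-hand side is at most $0$. Thus, by Fubini's theorem,

$$
0\le\iint\zeta'F\,dx\,dt=\int_a^b\left(\int_I\zeta'E_\beta\,dt\right)d\beta .
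$$

The inner integral is continuous in $\beta\in[a,\infty)$ by dominated convergence. Dividing by $b-a$ and letting $b\downarrow a$ gives (3). $\qquad\blacksquare$

## 4. Complements

Nothing in this section is needed for the proof above.

**The comparison principle.** *If the inequality in (B) also holds at every point of $\overline\Omega\times\{0\}$, then $u\le v$ a.e. in $\Omega_T$.* This contains [LL, Corollary 1].

To prove it, fix $a>1$. The compactness argument at the start of Section 3, applied to $\overline\Omega\times\{0\}$, gives $u\le av$ a.e. in $\Omega\times(0,\tau)$ for some $\tau>0$. So $E_a=0$ a.e. in $(0,\tau)$, and by the theorem a.e. in $(0,T)$. Now let $a\downarrow1$.

**The case $\beta=1$.** The exceptional set of times can be chosen independently of $\beta$, and the inequality also holds for $\beta=1$, with values in $[0,\infty]$. Indeed, discard the union of the exceptional sets for all rational $\beta>1$. Given any $\beta\ge1$, choose rationals $\beta_k>\beta$ decreasing to $\beta$. Then $E_{\beta_k}(t)\uparrow E_\beta(t)$ by monotone convergence.

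**Measurable coefficients.** The theorem and its proof hold verbatim for

$$
\partial_t(u^{p-1})=\operatorname{div}A(x,t,\nabla u)
$$

whenever $A$ is a Carathéodory field satisfying (1) for a.e. $(x,t)$, with a fixed constant $C$. No coercivity is used. No regularity in time is needed either, because (4) compares the two fluxes at the same point $(x,t)$.

**Boundary values in the Sobolev sense.** Suppose that $u,v\in L^p_{\rm loc}(0,T;W^{1,p}(\Omega))$. Then (B) may be replaced by

$$
(u-v)^+\in L^p_{\rm loc}(0,T;W^{1,p}_0(\Omega));
$$

compare [LL, Remark 1].

To see this, note that $u-v>\frac{a-1}{a+1}c$ wherever $r>a$. Hence $0\le\phi,\psi\le C(u-v)^+$ for a constant $C$. Since $\phi,\psi\in L^p(I;W^{1,p}(\Omega))$, it follows that $\phi,\psi\in L^p(I;W_0^{1,p}(\Omega))$. Approximate $\zeta\phi$ and $\zeta\psi$ in this space by non-negative functions in $C_0^\infty(\Omega\times I)$. For fixed small $h$, their averages $[\,\cdot\,]_h$ converge in $W^{1,p}(\Omega_T)$, so the test functions in Step 3 are admissible. The rest of the proof is unchanged, with $\Omega$ in place of $K$.

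**The boundary condition cannot be read as allowing $\infty\le\infty$.** Let $1<p<n$, $\Omega=\{0<|x|<1\}$ and $\gamma=\frac{n-p}{2(p-1)}$. Put

$$
u(x,t)=|x|^{-2\gamma},\qquad v(x,t)=e^{\gamma^p(T-t)}\,|x|^{-\gamma}.
$$

The function $u$ is $p$-harmonic in $\Omega$, so it is a stationary solution. A radial computation shows that $v$ is a supersolution:

$$
\partial_t(v^{p-1})-\Delta_pv=(p-1)\,\gamma^p\,\bigl(|x|^{-p}-1\bigr)\,v^{p-1}\ge0 .
$$

Both functions are at least $1$. They satisfy $u\le v$ on $|x|=1$, and both tend to $+\infty$ at the origin. Each $E_\beta(t)$ is finite, because $u^{p-1}=|x|^{p-n}$ is integrable. However, $u>\beta v$ near the origin and $v$ is strictly decreasing in $t$, so $E_\beta$ is strictly increasing. The convention stated in Section 1 is therefore needed for [LL, Theorem 1] itself.

## References

[AL] H. W. Alt and S. Luckhaus, *Quasilinear elliptic-parabolic differential equations*, Math. Z. 183 (1983), 311–341.

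[ALP] R. Anttila, P. Lindqvist and M. Parviainen, *Uniqueness of sign-changing solutions to Trudinger's equation*, arXiv:2602.04748 (2026).

[AP] R. Anttila and M. Parviainen, *Uniqueness and comparison principle for Trudinger's parabolic equation with Hölder continuous boundary values*, arXiv:2610.37835 (2026).

[BS] V. Bögelein and M. Strunk, *A comparison principle for doubly nonlinear parabolic partial differential equations*, Ann. Mat. Pura Appl. 203 (2024), 779–804.

[DS] J. I. Díaz and J. E. Saá, *Existence et unicité de solutions positives pour certaines équations elliptiques quasilinéaires*, C. R. Acad. Sci. Paris Sér. I Math. 305 (1987), 521–524.

[IMJ] A. V. Ivanov, P. Z. Mkrtychyan and W. Jäger, *Existence and uniqueness of a regular solution of the Cauchy–Dirichlet problem for a class of doubly nonlinear parabolic equations*, J. Math. Sci. 84 (1997), 845–855.

[KK] J. Kinnunen and T. Kuusi, *Local behaviour of solutions to doubly nonlinear parabolic equations*, Math. Ann. 337 (2007), 705–728.

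[L] P. Lindqvist, *On the equation $\operatorname{div}(|\nabla u|^{p-2}\nabla u)+\lambda|u|^{p-2}u=0$*, Proc. Amer. Math. Soc. 109 (1990), 157–164.

[LL] E. Lindgren and P. Lindqvist, *On a comparison principle for Trudinger's equation*, Adv. Calc. Var. 15 (2022), 401–415; arXiv:1901.03591. Numbering refers to the arXiv version.

[LPS] P. Lindqvist, M. Parviainen and J. Siltakoski, *Nonnegative viscosity and weak solutions to Trudinger's parabolic equation*, arXiv:2610.09905 (2026).

[MMP] P. Michel, S. Mischler and B. Perthame, *General entropy equations for structured population models and scattering*, C. R. Math. Acad. Sci. Paris 338 (2004), 697–702.

[O] F. Otto, *$L^1$-contraction and uniqueness for quasilinear elliptic-parabolic equations*, J. Differential Equations 131 (1996), 20–38.
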